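\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem*{rem}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tL}{\tilde{L}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\title{A Short Proof of Reeb-Thurston Stability\\
       for Hilsum-Skandalis Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A basic question about a compact leaf of a foliation is whether the
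leaves near it are compact too. G.~Reeb \cite{Reeb} proved that they
are if the holonomy group is finite, and A.~Haefliger \cite{Hae}
carried this over to the structures which now bear his name.
W.~P.~Thurston \cite{Thu} showed that it also suffices for the linear
holonomy and the first real cohomology of the leaf to be trivial.

J.~Mr\v{c}un \cite{Mrc} extended these results to Hilsum-Skandalis
maps \cite{HilSka}. Such a map from a topological groupoid $\HH$ to an
effective \'etale $C^1$-groupoid $\GG$, modeled on a Banach space,
divides the objects of $\HH$ into leaves. Each leaf $L$ has a linear
holonomy homomorphism $d\cH_L$, defined on its fundamental group
$\pi_1(\HH(L))$. Under mild topological assumptions, the main
stability theorem of \cite{Mrc} concerns a leaf with compact orbit
space for which
\begin{enumerate}
\item[(i)]   the group $\Ker d\cH_L$ is finitely generated,
\item[(ii)]  this group has no non-zero homomorphism to $\RR$, and
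\item[(iii)] $d\cH_L$ has finite image.
\end{enumerate}
It asserts that $L$ has finite holonomy, and has arbitrarily small
invariant neighbourhoods filled by leaves with compact orbit spaces.
We give a short proof of this theorem, with the same hypotheses and
conclusions (Theorem \ref{main}).

The heart of the theorem is Thurston's result on groups of germs
tangent to the identity, which is needed here in infinite dimensions.
In \cite{Mrc} it is obtained from a theory of differential categories,
a family of norms on spaces of germs, an estimate by induction on word
length, the Hahn-Banach theorem, and Thurston's lemma on approximate
representations. In finite dimensions, shorter proofs were found by
G.~Reeb and P.~Schweitzer \cite{ReeSch}, using non-standard analysis,
and by W.~Schachermayer \cite{Scha}. Schachermayer's proof, as
presented by J.~Franks \cite[Section 3]{Fra}, is the simplest one we
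know. (There is also an elementary proof by J.-P.~Jouanolou
\cite{Jou}, which we have not been able to consult.) It chooses a
sequence of non-fixed points tending to the origin, and divides the
displacements $g(x)-x$ at these points by the largest displacement
$m(x)$ of a generator. It then passes to a subsequence by compactness,
and proves by induction that the quotients converge for every $g$. In
a Banach space the subsequence need not exist (Example \ref{example}),
so that a choice of linear functionals has to be added.

Our observation is that all these steps can be omitted. The map
$g\mapsto g-\id$ is already a homomorphism into the vector space of
all germs modulo those which are $o(m)$. If the group has no non-zero
homomorphism to $\RR$, this map vanishes. Hence $m=o(m)$, that is,
$m=0$ near the origin. The argument contains one estimate and uses no
sequence, normalization, compactness or Hahn-Banach theorem, so the
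dimension plays no role. The near additivity of displacements on which
it rests is Thurston's idea. It underlies the proofs described above,
as well as the approximate linearization of C.~Bonatti
\cite{Bon,BKKT}. Working modulo $o(m)$ is akin to discarding
infinitesimals in \cite{ReeSch}.

For the topological half of the theorem we claim only an economy. We
use the argument which \cite{Mrc} gives for a leaf consisting of one
point, but apply it directly to a compact set. This removes the
collapsing of the leaf and the intermediate theorems on transitive
bundles and bibundles.

Section \ref{background} sets up the terms of the theorem, and Section
\ref{stability} proves it. We use no result of \cite{Mrc} without
proof. Besides elementary topology, we need only the mean value
inequality and the lifting of paths and homotopies to covering spaces.

\section{Background}\label{background}

The notions in this section are those of \cite[Chapters 1 and 2]{Mrc}.
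We verify along the way the few standard properties that we use.

\begin{nota}
Compact spaces and manifolds are not assumed to be Hausdorff. A space
is \emph{locally compact} if each point has a basis of compact
neighbourhoods. This is the sense in which the term is used in the
proofs of \cite{Mrc}.
\end{nota}

\subsection{Groupoids and Bibundles}\label{bibundles}

A topological groupoid $\HH$ has a space of objects $\HH_0$, a space
of morphisms $\HH_1$ and continuous structure maps, with
$\dom,\cod:\HH_1\to\HH_0$ open. Let
$\nu:A\times_{\HH_0}\HH_1\to A$ be a right action. The saturation of
an open set $O\subset A$ is $\mathrm{pr}_1(\nu^{-1}(O))$, which is
open because $\mathrm{pr}_1$ is a pull-back of $\cod$. Thus \emph{the
projection $A\to A/\HH$ is open}. Consequently the orbit space of an
invariant subspace of $A$ is a subspace of $A/\HH$. One calls $A$
\emph{$\HH$-compact} or \emph{$\HH$-Hausdorff} if $A/\HH$ is compact
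or Hausdorff, respectively.

In an \emph{\'etale $C^1$-groupoid} $\GG$ modeled on a real Banach
space $\cE$, the spaces $\GG_0$ and $\GG_1$ are $C^1$-manifolds
modeled on $\cE$, the structure maps are $C^1$, and $\dom$ and $\cod$
are local diffeomorphisms. A morphism $g\in\GG(a,a')$ determines the
germ at $a$ of $\cod\circ(\dom|_O)^{-1}$, where $O$ is a small
neighbourhood of $g$. This assignment respects composition, and $\GG$
is \emph{effective} if it is injective. From now on $\GG$ is an
\'etale $C^1$-groupoid.

A \emph{$\GG$-$\HH$-bibundle} $(E,p,w)$ is a space $E$ with a left
$\GG$-action along $p:E\to\GG_0$ and a right $\HH$-action along
$w:E\to\HH_0$, such that $p$ is $\HH$-invariant, $w$ is
$\GG$-invariant and the actions commute. It is \emph{principal} if $w$
is an open surjection and
\begin{equation}\label{principal}
 \GG_1\times_{\GG_0}E\longrightarrow E\times_{\HH_0}E,
 \qquad (g,e)\longmapsto(g\cdot e,e),
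\end{equation}
is a homeomorphism. The isomorphism classes of principal bibundles are
the \emph{Hilsum-Skandalis maps} from $\HH$ to $\GG$. The units form
an open subset of $\GG_1$, so (\ref{principal}) shows that the
diagonal is open in $E\times_{\HH_0}E$. Hence $w$ is locally
injective, and so \emph{$w$ is a local homeomorphism}.

\subsection{Leaves and Holonomy}\label{leaves}

Let $(E,p,w)$ be a principal bibundle. Its \emph{fibers} are the
spaces $E_a=p^{-1}(a)$. Write $q:E\to E/\HH$ for the projection and
\[ f:E/\HH\longrightarrow\GG_0 \]
for the map induced by $p$, so that $f^{-1}(a)=E_a/\HH$.

The group $\GG(a,a)$ permutes the connected components of $f^{-1}(a)$.
Let $C$ be a component, let $\Gamma\subset\GG(a,a)$ be its stabilizer,
and put $\tL=q^{-1}(C)$. By (\ref{principal}), the fibers of
$w|_{\tL}$ are the $\Gamma$-orbits. The $\HH$-invariant set
$L=w(\tL)$, with the topology of $\tL/\Gamma$, is called a
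\emph{leaf}, and $\Gamma$ is its \emph{holonomy group}. Two components
which give the same leaf differ by the action of a morphism of $\GG$,
so the choice of $C$ does not matter. We have
\begin{equation}\label{orbits}
 L/\HH\cong C/\Gamma ,
\end{equation}
since each side is the quotient of $\tL$ by the two commuting actions.

An \emph{$\HH$-path} in a right $\HH$-space is a sequence
$\sigma_0,h_1,\sigma_1,\dots,h_n,\sigma_n$ of paths $\sigma_i$ and
morphisms $h_i$ with $\sigma_i(0)\cdot h_i=\sigma_{i-1}(1)$. It runs
from $\sigma_0(0)$ to $\sigma_n(1)$. Homotopy of $\HH$-paths is
generated by three moves: continuous deformation with fixed
end-points, deletion of a unit $h_i$ (joining the adjacent paths), and
deletion of a constant inner path (composing the adjacent morphisms).
Fix $e\in\tL$. The homotopy classes of $\HH$-loops in $L$ based at
$w(e)$ form the group $\pi_1(\HH(L))$.

Suppose now that the fibers of $E$ are locally path-connected. If $w$
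is injective on an open subset of $\tL$, the $\Gamma$-translates of
this subset are disjoint, because the action is free. So $\tL\to L$ is
an $\HH$-equivariant covering projection. Lifting one piece at a time,
we see that an $\HH$-loop $\ell$ at $w(e)$ has a unique lift starting
at $e$, whose end-point depends only on the class $[\ell]$. Writing
this end-point as $\cH_L[\ell]^{-1}\cdot e$ defines the \emph{holonomy
homomorphism}
\[ \cH_L:\pi_1(\HH(L))\longrightarrow\Gamma . \]
It is a homomorphism because $\Gamma$ carries lifts to lifts.

\emph{The homomorphism $\cH_L$ is surjective.} Indeed, the classes of
points of $E_a$ joined by $\HH$-paths are open and invariant, and have
connected images in $E_a/\HH$. So $\tL$ is one of these classes. For
$g\in\Gamma$, an $\HH$-path from $e$ to $g^{-1}\cdot e$ projects to an
$\HH$-loop with holonomy $g$.

Taking the differential at $a$ of the germ of $\cH_L[\ell]$ gives the
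\emph{linear holonomy homomorphism}
$d\cH_L:\pi_1(\HH(L))\to GL(T_a\GG_0)$.

\section{Stability}\label{stability}

The theorem follows from two independent lemmas, one about continuous
maps and one about germs.

\subsection{Compact Components of Fibers}

\begin{lem}\label{fibers}
Let $f:X\to Y$ be a continuous map with Hausdorff fibers from a
locally compact space to a locally Hausdorff space. Let $C$ be a
compact, relatively open subset of a fiber $f^{-1}(a)$. Then each open
neighbourhood $O$ of $C$ in $X$ contains an open neighbourhood $W$ of
$C$ which is a union of compact connected components of fibers of $f$.
\end{lem}

\begin{proof}
Let $Y'$ be a Hausdorff open neighbourhood of $a$. Shrink $O$ so that
$f(O)\subset Y'$ and $O\cap f^{-1}(a)=C$. Cover $C$ by the interiors
of finitely many compact subsets of $O$, and let $Q$ be the union of
these subsets. The set $f(Q\setminus\Int Q)$ is compact and misses
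$a$, so its complement $B$ in $Y'$ is an open neighbourhood of $a$.
Put
\[ W=\Int Q\cap f^{-1}(B)=Q\cap f^{-1}(B). \]
By the first expression $W$ is open and $C\subset W\subset O$. By the
second, $W$ meets each fiber in a closed subset of $Q$, which is
compact. A compact open subset of a Hausdorff fiber is also closed in
that fiber. It is therefore a union of components, and these are
compact because they are closed.
\end{proof}

\subsection{Germs Tangent to the Identity}

We use the mean value inequality \cite{Lan} in the following form: a
$C^1$-map between Banach spaces whose differential has norm at most
$\varepsilon$ on a ball is $\varepsilon$-Lipschitz on that ball.

\begin{lem}\label{germs}
Let $K$ be a finitely generated group with $\Hom(K,\RR)=\{0\}$, and
let $\cE$ be a real Banach space. Let $\rho$ be a homomorphism from
$K$ to the group of germs at $0$ of $C^1$-diffeomorphisms of $\cE$
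which fix $0$ and have differential $\id$ there. Then $\rho$ is
trivial.
\end{lem}

\begin{proof}
Let $S=S^{-1}$ be a finite non-empty generating set. Write $gx$ for
$\rho(g)(x)$, and consider the germs
\[ \delta_g(x)=gx-x,\qquad m(x)=\max_{s\in S}\|\delta_s(x)\| . \]
Let $F$ be the real vector space of all germs at $0$ of maps
$\cE\to\cE$. Let $N$ be the subspace of those $u\in F$ such that, for
each $\varepsilon>0$, we have $\|u(x)\|\leq\varepsilon\,m(x)$ near
$0$.

Take $g\in K$, $s\in S$ and $\varepsilon>0$. The differential of
$\delta_g$ is continuous and vanishes at $0$, so $\delta_g$ is
$\varepsilon$-Lipschitz on a ball about $0$. For $x$ near $0$, both
$x$ and $sx$ lie in this ball, and
\begin{equation}\label{estimate}
 \|\delta_{gs}(x)-\delta_g(x)-\delta_s(x)\|
 =\|\delta_g(sx)-\delta_g(x)\|
 \leq\varepsilon\,\|sx-x\|\leq\varepsilon\,m(x).
\end{equation}
Thus $\delta_{gs}\equiv\delta_g+\delta_s$ modulo $N$. As each element
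of $K$ is a product of elements of $S$, the map $g\mapsto\delta_g+N$
is a homomorphism $K\to F/N$.

Its image spans a finite-dimensional subspace, and its coordinates in
a basis of this subspace belong to $\Hom(K,\RR)=\{0\}$. Hence
$\delta_s\in N$ for all $s\in S$. Since $S$ is finite, this gives
$m\leq\frac12 m$ near $0$. So $m=0$ near $0$, and every $\rho(s)$ is
the identity germ.
\end{proof}

\begin{rem}
The identity in (\ref{estimate}) is the one used in Schachermayer's
proof \cite{Fra,Scha}. With the generator on the right, the error is
bounded by the very definition of $m$, and no bound on $\delta_g$ in
terms of $m$ is needed. We never divide by $m$, so its zeros require
no attention.
\end{rem}

\subsection{Reeb-Thurston Stability for Hilsum-Skandalis Maps}

The following is the theorem of \cite[Chapter 3, Section 3]{Mrc}.

\begin{theo}[Mr\v{c}un]\label{main}
Consider a principal $\GG$-$\HH$-bibundle $(E,p,w)$ whose fibers are
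locally path-connected and $\HH$-Hausdorff. Here $\GG$ is an effective
\'etale $C^1$-groupoid modeled on a Banach space, and $\HH$ is a
topological groupoid whose space of objects is locally compact.
Suppose that an $\HH$-compact leaf $L$ satisfies
\begin{enumerate}
\item[(i)]   $\Ker d\cH_L$ is finitely generated,
\item[(ii)]  $\Hom(\Ker d\cH_L,\RR)=\{0\}$, and
\item[(iii)] $d\cH_L$ has finite image.
\end{enumerate}
Then $L$ has finite holonomy group. Moreover, each $\HH$-invariant
open set $V\subset\HH_0$ containing $L$ contains an $\HH$-invariant
open neighbourhood $U$ of $L$ which is a union of $\HH$-compact
leaves.
\end{theo}

\begin{proof}
Let $q$, $f$, $a$, $C$ and $\Gamma$ be as in Subsection \ref{leaves}.

(a) \emph{The group $\Gamma$ is finite.} Put $K=\Ker d\cH_L$. In a
chart centered at $a$, the holonomy represents $K$ by germs with
differential $\id$. These germs are trivial by (i), (ii) and Lemma
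\ref{germs}. Since $\GG$ is effective, $\cH_L$ is trivial on $K$. Its
image $\Gamma$ is therefore a quotient of $\pi_1(\HH(L))/K$, which is
finite by (iii).

(b) \emph{The component $C$ is compact and open in $f^{-1}(a)$.} By
(a), the projection $C\to C/\Gamma$ is closed and has finite fibers.
Its target is compact by (\ref{orbits}), so $C$ is compact. The space
$f^{-1}(a)$ is locally connected, being an open continuous image of
$E_a$, so its components are open.

(c) \emph{The neighbourhood $U$.} The space $E/\HH$ is locally
compact, because $w$ is a local homeomorphism to $\HH_0$ and $q$ is
open. The fibers of $f$ are Hausdorff by hypothesis, and the manifold
$\GG_0$ is locally Hausdorff. By (b) we may apply Lemma \ref{fibers}
to $f$, $C$ and $O=q(w^{-1}(V))$. Let $W$ be the resulting set, and
put
\[ U=w(q^{-1}(W)). \]
This set is open and contains $L$. It lies in $V$, since the
invariance of $V$ gives $q^{-1}(O)=w^{-1}(V)$. Finally, $W$ is a union
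of compact components $C'$ of fibers of $f$, so $U$ is the union of
the leaves $w(q^{-1}(C'))$. These leaves are $\HH$-invariant, and they
are $\HH$-compact by (\ref{orbits}).
\end{proof}

\begin{rem}
The same section of \cite{Mrc} has a variant for \emph{transitive}
bibundles, where the map (\ref{principal}) is only required to be
surjective. There $E$ itself is assumed to be locally compact, with
locally connected $\HH$-Hausdorff fibers, and (i)--(iii) are imposed
on the differential $\Gamma\to GL(T_a\GG_0)$ in place of $d\cH_L$. Our
proof covers this variant too. In (a), apply Lemma \ref{germs} to the
kernel of that differential. Steps (b) and (c) are unchanged, except
that the local compactness of $E$ is now given.
\end{rem}

The last example is not needed for the proof. It shows why limits of
normalized displacements cannot simply be carried over from finite
dimensions.

\begin{ex}\label{example}
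Let $(e_n)_{n\geq1}$ be an orthonormal basis of a real Hilbert space,
and let $\beta\geq0$ be a non-zero smooth function on $\RR$ with
support in $(1,2)$. Put
\[ \delta(x)=\sum_{n\geq1}4^{-n}\beta(2^n\|x\|)\,e_n . \]
The terms have disjoint supports, and we have
$\|\delta(x)\|\leq\|x\|^2\max\beta$ and
$\|d\delta_x\|\leq\|x\|\max|\beta'|$. Hence $\id+\delta$ defines a
germ of a $C^1$-diffeomorphism with differential $\id$ at $0$. Along
\emph{any} sequence of non-fixed points $x_k\to0$ we have
$\delta(x_k)/\|\delta(x_k)\|=e_{n_k}$ with $n_k\to\infty$. These
vectors have no norm-convergent subsequence, and their weak limit is
zero. In contrast, the homomorphism to $F/N$ in the proof of Lemma
\ref{germs}, formed for the cyclic group generated by $\id+\delta$, is
non-zero, since $m$ does not vanish identically near $0$.
\end{ex}

\end{document}
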